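\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\begin{center}
{\large\bf A Short Proof of Strict SDE Comparison for Cusp Coefficients}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Larsen's strict comparison theorem for
\[
   \dd X_t^x=\sigma(X_t^x)\dd B_t,\qquad X_0^x=x,
\]
where $\sigma$ is positive, continuous, and has a cusp at zero. We show that
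the two-variable hypothesis of the theorem amounts to
$\sigma'(x)=O(|x|^{-1/2})$. The conclusion then follows from two applications
of the one-dimensional It\^o formula, with no Lyapunov function. The same
argument covers countably many cusps and, more generally, coefficients whose
derivative is locally in weak $L^2$. We also give a short proof of Larsen's
theorem that strict comparison fails for $\sigma(x)=1+|x|^\beta$ with
$0<\beta<\frac12$.
\end{abstract}

\section{Introduction}

Given an open interval $I=(\ell,r)$ and a continuous function
$\sigma:I\to(0,\infty)$, we study the solutions of
\begin{equation}\label{sde}
   \dd X_t^x=\sigma(X_t^x)\dd B_t,\qquad X_0^x=x\in I,
\end{equation}
all driven by one Brownian motion $B$. Write $\xi^x$ for the lifetime of $X^x$
in $I$. We say that \emph{strict comparison} holds if solutions with different
starting points never meet:
\begin{equation}\label{strict}
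   \P\big(X_t^x<X_t^y\text{ for all }0\le t<\xi^x\wedge\xi^y\big)=1
   \qquad\text{whenever }x<y.
\end{equation}

The classical sufficient conditions are of two kinds. Yamada and Ogura (1981)
require a modulus of continuity $\rho$ with
$\int_{0+}u\rho(u)^{-2}\dd u=\infty$. The conditions of Yamada (1986) and of
Ouknine and Rutkowski (1990) admit $\sigma\in W^{1,2}_{\mathrm{loc}}(I)$.
Larsen (2026), to whom we refer for a fuller survey, points out that these
results miss $\sigma(x)=1+\sqrt{|x|}$. His main result, Theorem~2.6, is a
criterion for \eqref{strict} that covers this coefficient. His Theorem~3.1
shows that the exponent $\frac12$ cannot be lowered.

The only earlier proof of the criterion that we know is Larsen's. It builds a
Lyapunov function of the midpoint and the distance of the two solutions,
computes its drift, and proves that it blows up on the diagonal near the cusp.
A localization to countably many events and Fatou's lemma then exclude a
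meeting at the cusp. Meetings elsewhere need a separate, standard argument.

This paper contains the following:
\begin{enumerate}
\item In Section~\ref{sec:positive}, we prove Larsen's criterion under its
original hypotheses. Letting the distance tend to zero in the hypothesis gives
$\sigma'(x)=O(|x|^{-1/2})$. After that, the proof is the single chain of
inequalities \eqref{chain}, which treats all meeting points at once. The same
chain proves the extension to countably many cusps, Corollary~2.8 in Larsen
(2026).

\item In Section~\ref{sec:negative}, we prove Theorem~3.1 in Larsen (2026) with
one explicit supermartingale and no local times. Our bound shows in addition
that the meeting probability tends to one as the starting points $\pm\frac d2$
approach the cusp.

\item In Appendix~\ref{app}, which is not needed for these proofs, we show that
the derivative bound is equivalent to Larsen's hypothesis, and that it can be
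relaxed to $\sigma'$ being locally in weak $L^2$.
\end{enumerate}
We do not revisit the Weierstrass-type counterexample in Section~4 of Larsen
(2026).

Several ingredients are borrowed. Applying It\^o's formula to the logarithm of
the distance is the usual starting point for non-confluence. Bounding an
occupation integral by the increment of a convex function is the usual proof of
Krylov's estimate in one dimension. Comparing a logarithmic functional with
$\log\frac1\varepsilon$ is the method of Crippa and De Lellis (2008) for
uniqueness of flows, developed further by Jabin (2010), by Bouchut and Crippa
(2013) and, for SDEs, by Champagnat and Jabin (2018). That method calls for an
error that is small compared with $\log\frac1\varepsilon$, whereas our bound for
a square-root cusp is exactly of order $\log\frac1\varepsilon$. We gain the
missing small factor by starting the estimate only once the solutions are
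close. Section~\ref{sec:negative} stays nearer to Larsen's construction, as we
explain there.

\section{Main positive result}\label{sec:positive}

\subsection{Setup}

The Brownian motion $B$ is one-dimensional, and we work with its augmented
filtration. The standing assumption is that of Larsen (2026).

\begin{assumption}\label{ass}
The function $\sigma:I\to(0,\infty)$ is continuous. For every $x\in I$, strong
existence and pathwise uniqueness hold for \eqref{sde} up to $\xi^x$.
\hfill$\diamondsuit$
\end{assumption}

When $I=\R$, the solutions are in natural scale on the whole line, so they do
not explode and are recurrent. That is, almost surely,
\begin{equation}\label{recurrent}
   \xi^x=\infty,\qquad \sup_{t\ge0}X^x_t=\infty,\qquad \inf_{t\ge0}X^x_t=-\infty;
\end{equation}
see Proposition~5.5.22(a) in Karatzas and Shreve (1991).

\subsection{Main result}

For $M\in\R$ and $D>0$, put
\begin{align*}
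   \Delta(M,D)&:=\sigma(M+\tfrac D2)-\sigma(M-\tfrac D2),\\
   \Gamma(M,D)&:=\frac{\sigma(M+\frac D2)+\sigma(M-\frac D2)}2
                 -\frac MD\,\Delta(M,D).
\end{align*}

\begin{theorem}[Larsen, 2026, Theorem 2.6]\label{thm:positive}
Suppose that Assumption~\ref{ass} holds with $I=\R$, together with the
following two conditions.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The restriction of $\sigma$ to $\R\setminus\{0\}$ is locally Lipschitz.
\item For some $R>0$, some $C_Q\in[0,\infty)$, and some continuous
$Q:\R\to[0,\infty)$,
\begin{gather}
   \max\Big\{\int_0^bQ(z)\dd z,\ \int_{-b}^0Q(z)\dd z\Big\}
   \le C_Q\log(1+b),\qquad b>0,\label{Qgrowth}\\
   \Delta(M,D)^2\le D\,Q\Big(\frac MD\Big)\Gamma(M,D)^2,
   \qquad |M|<R,\quad 0<D<R.\label{Qcond}
\end{gather}
\end{enumerate}
Then $\P(X_t^x<X_t^y\text{ for all }t\ge0)=1$ whenever $x<y$.
\end{theorem}

\begin{proof}
Fix $x<y$ and an integer $K>|x|\vee|y|$.

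\medskip
\noindent{\bf Step 1/2:} We show that there is a constant $C$ with
\begin{equation}\label{quotient}
   \Big(\frac{\sigma(v)-\sigma(u)}{v-u}\Big)^2
   \le\frac{C\,\sigma(u)^2}{|u|+(v-u)},\qquad -K\le u<v\le K.
\end{equation}
Let $k:=C_Q+1$, and let $m$ be a point of differentiability of $\sigma$ with
$0<|m|<R\wedge\frac1{4k}$. There are numbers $z_n$ of the same sign as $m$ with
$|z_n|\to\infty$ and $|z_n|Q(z_n)\le k$. Otherwise, one of the integrals in
\eqref{Qgrowth} would be at least $k\log b-O(1)$ as $b\to\infty$. For
$(M,D)=(m,m/z_n)$ with $n$ large, \eqref{Qcond} gives
$|m|(\Delta/D)^2\le k\Gamma^2$. Letting $n\to\infty$, we obtain
\[
   \sqrt{|m|}\,|\sigma'(m)|
   \le\sqrt k\,|\sigma(m)-m\sigma'(m)|
   \le\sqrt k\,\sigma(m)+\tfrac12\sqrt{|m|}\,|\sigma'(m)|.
\]
Thus $\sqrt{|m|}\,|\sigma'(m)|\le2\sqrt k\,\sigma(m)$. Together with (i), this
gives a constant $c$ such that
\begin{equation}\label{derivative}
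   |\sigma'(m)|\le c\,|m|^{-1/2}\qquad\text{for almost every }m\in[-K,K].
\end{equation}
Since $\sigma$ is continuous at zero and locally Lipschitz elsewhere, we may
integrate:
\begin{equation}\label{integrated}
   |\sigma(v)-\sigma(u)|\le c\int_u^v\frac{\dd m}{\sqrt{|m|}}
   \le\frac{4c\,(v-u)}{s},\qquad s:=\sqrt{|u|}+\sqrt{|v|}.
\end{equation}
Indeed, the integral equals $2(v-u)/s$ if $uv\ge0$. If $u<0<v$, it equals $2s$,
and $s^2\le2(v-u)$. Because $|u|+(v-u)\le2s^2$, we get \eqref{quotient} with
$C:=32c^2/\min_{[-K,K]}\sigma^2$.

\medskip
\noindent{\bf Step 2/2:} Write $X:=X^x$, $Y:=X^y$, and $D_t:=Y_t-X_t$. For
$0\le\varepsilon<y-x$, let
\[
   \tau_\varepsilon:=K\wedge\inf\{t\ge0:D_t\le\varepsilon
   \text{ or }|X_t|\vee|Y_t|\ge K\},
\]
and put $p:=\P(D_{\tau_0}=0)$. The solutions are global by \eqref{recurrent}.
If they ever meet, then $D_{\tau_0}=0$ for all large $K$. So it suffices to
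prove $p=0$.

Let $0<\varepsilon<\delta<y-x$, and define $\varphi\in C^2(\R)$ by
\[
   \varphi''(u)=\frac C{|u|+\varepsilon},\qquad \varphi(0)=\varphi'(0)=0.
\]
Then $|\varphi'|\le C\log(1+K/\varepsilon)$ on $[-K,K]$. We use, in this order,
It\^o's formula for $\log D$, the bound \eqref{quotient}, It\^o's formula for
$\varphi(X)$, and the bound on $\varphi'$:
\begin{equation}\label{chain}
\begin{aligned}
   \E\log\frac{D_{\tau_\delta}}{D_{\tau_\varepsilon}}
   &=\frac12\,\E\int_{\tau_\delta}^{\tau_\varepsilon}
       \Big(\frac{\sigma(Y_t)-\sigma(X_t)}{D_t}\Big)^2\dd t\\
   &\le\frac12\,\E\int_{\tau_\delta}^{\tau_0}\varphi''(X_t)\sigma(X_t)^2\dd t\\
   &=\E\big[\varphi(X_{\tau_0})-\varphi(X_{\tau_\delta})\big]\\
   &\le C\log\Big(1+\frac K\varepsilon\Big)\,\E|X_{\tau_0}-X_{\tau_\delta}|.
\end{aligned}
\end{equation}
Here $\varepsilon\le D\le 2K$ on $[0,\tau_\varepsilon]$, and both stochastic
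integrals have mean zero because their integrands and time intervals are
bounded.

We always have $D_{\tau_\delta}\ge\delta$ and $D_{\tau_\varepsilon}\le2K$, and
on $\{D_{\tau_0}=0\}$ we have $D_{\tau_\varepsilon}=\varepsilon$. So the
left-hand side of \eqref{chain} is at least
$\log\frac\delta{2K}+p\log\frac{2K}\varepsilon$. Dividing by
$\log\frac1\varepsilon$ and letting $\varepsilon\downarrow0$ gives
\[
   p\le C\,\E|X_{\tau_0}-X_{\tau_\delta}|.
\]
As $\delta\downarrow0$, path continuity gives $\tau_\delta\uparrow\tau_0$ and
$X_{\tau_\delta}\to X_{\tau_0}$. By bounded convergence, $p=0$.
\end{proof}

\begin{example}\label{ex}
Let $\sigma(x)=1+|x|^\beta$ or $\sigma(x)=1+(x^+)^\beta$ with
$\beta\ge\frac12$. These coefficients have locally bounded variation, so
Assumption~\ref{ass} holds (see the start of Section~\ref{sec:negative}).
Conditions (i) and \eqref{derivative} are evident. The proof used (ii) only to
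obtain \eqref{derivative}, so strict comparison follows without constructing a
function $Q$.
\hfill$\diamondsuit$
\end{example}

\subsection{Extension to countable cusps}

Step~2 does not depend on the shape of $\varphi''$, only on the size of its
integral. We record what it proves on a general interval $I$.

\begin{proposition}\label{prop}
Let Assumption~\ref{ass} hold. Suppose that, for every compact interval
$J\subset I$, there are continuous functions $g_\varepsilon:J\to[0,\infty)$,
$0<\varepsilon<1$, such that
\[
   \Big(\frac{\sigma(v)-\sigma(u)}{v-u}\Big)^2\le g_\varepsilon(u),
   \qquad u,v\in J,\quad v-u\ge\varepsilon,
\]
and $\int_Jg_\varepsilon(u)\dd u=O(\log\frac1\varepsilon)$ as
$\varepsilon\downarrow0$. Then \eqref{strict} holds.
\end{proposition}

\begin{proof}
Take $J$ with $x$ and $y$ in its interior, and an integer $K$ larger than the
length of $J$. In the definition of $\tau_\varepsilon$, replace the condition
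$|X_t|\vee|Y_t|\ge K$ by the condition that $X_t$ or $Y_t$ is an endpoint of
$J$. Choose $\varphi\in C^2(\R)$ with $\varphi''=g_\varepsilon/\sigma^2$ on $J$
and $\varphi'(x)=0$. For some $C$ and all small $\varepsilon$, we have
$|\varphi'|\le C\log(1+K/\varepsilon)$ on $J$. Hence \eqref{chain} and the
paragraph after it apply unchanged, and $\P(D_{\tau_0}=0)=0$. Up to a meeting
before $\xi^x\wedge\xi^y$, both paths stay in a compact subset of $I$. So
letting $J\uparrow I$ and $K\to\infty$ along a sequence proves \eqref{strict}.
\end{proof}

\begin{corollary}[Larsen, 2026, Corollary 2.8]
Let Assumption~\ref{ass} hold, and let $(a_n)_{n\in\mathbb Z}\subset I$ be
strictly increasing with $\inf_na_n=\ell$ and $\sup_na_n=r$. For every $n$,
suppose that $\sigma$ is locally Lipschitz on $(a_n,a_{n+1})$ and that
$\sigma(a_n+\cdot)$ satisfies condition \textnormal{(ii)} of
Theorem~\ref{thm:positive}. Here $R$, $C_Q$, and $Q$ may depend on $n$, and $R$
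is small enough that $a_n\pm\frac32R\in I$. Then \eqref{strict} holds.
\end{corollary}

\begin{proof}
It is enough to consider $J=[a_{-N},a_N]$. The proof of \eqref{derivative},
applied at each cusp in $J$, gives
$|\sigma'(m)|\le c\sum_{|n|\le N}|m-a_n|^{-1/2}$ almost everywhere on $J$.
Integrate each term as in \eqref{integrated} and use the Cauchy--Schwarz
inequality. This shows that Proposition~\ref{prop} applies with
\[
   g_\varepsilon(u):=32c^2(2N+1)\sum_{|n|\le N}\frac1{|u-a_n|+\varepsilon}.
   \qedhere
\]
\end{proof}

\section{Insufficiency of $W^{1,p}_{\mathrm{loc}}$ for $p<2$}\label{sec:negative}

We first recall why Assumption~\ref{ass} holds on $\R$ for every positive
continuous $\sigma$ of locally bounded variation. By Le Gall (1983), pathwise
uniqueness holds if, on each compact interval, $\sigma$ is bounded away from
zero and $|\sigma(u)-\sigma(v)|^2\le|f(u)-f(v)|$ for some increasing $f$. A
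multiple of the variation function of $\sigma$ serves as $f$. Weak solutions
exist for every positive continuous $\sigma$, and weak existence together with
pathwise uniqueness implies strong existence. For these two facts, see
Theorem~5.5.4 and Corollary~5.3.23 in Karatzas and Shreve (1991).

In particular, for $0<\beta<\frac12$, Assumption~\ref{ass} holds for the four
coefficients
\begin{equation}\label{four}
   1+|x|^\beta,\qquad 1+(x^+)^\beta,\qquad
   1+(|x|\wedge2)^\beta,\qquad 1+(x^+\wedge2)^\beta.
\end{equation}
They lie in $W^{1,p}_{\mathrm{loc}}(\R)$ for $1\le p<\frac1{1-\beta}$.
Theorem~3.1 in Larsen (2026) states that, for each of them, the solutions
started at $\pm\frac d2$ meet with positive probability when $d>0$ is small.
This is contained in the next theorem.

\begin{theorem}\label{thm:negative}
Let $0<\beta<\frac12$, and set $\gamma:=1-2\beta$ and
$c_\beta:=3/\big(\beta\gamma(2^\beta-1)^2\big)$. Suppose that
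Assumption~\ref{ass} holds with $I=\R$ and that $\sigma(u)=1+u^\beta$ for
$u\in[0,1]$. Then
\[
   \P\big(X_t^{-d/2}=X_t^{d/2}\text{ for some }t<\infty\big)
   \ge1-c_\beta d^{\gamma},\qquad 0<d<1.
\]
\end{theorem}

The idea of combining the power $\gamma$ of the distance with a function that
is homogeneous of degree one is Larsen's. We choose the homogeneous function to
be convex, and linear outside one wedge. It then detects directly whether the
solutions escape from the cusp.

\begin{proof}
Write $X:=X^{-d/2}$, $Y:=X^{d/2}$, and $D:=Y-X$. Let $\tau$ be the first zero
of $D$, and let $T$ be the first time that $Y$ hits $1$. By \eqref{recurrent},
$T<\infty$ almost surely. So it suffices to prove
$\P(T<\tau)\le c_\beta d^\gamma$.

\medskip
\noindent{\bf Step 1/2:} We construct a supermartingale. Let $\psi\in C^2(\R)$
vanish on $(-\infty,0]$ and satisfy $\psi''(z)=6z(1-z)\mathbf 1_{[0,1]}(z)$.
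Then $0\le\psi''\le\frac32$, and $\psi(z)=z-\frac12$ for $z\ge1$. By convexity,
$\psi(z)\ge(z-\frac12)^+$ for all $z$. For $t<\tau$, put
\[
   Z_t:=\frac{X_t}{D_t},\qquad \Delta_t:=\sigma(Y_t)-\sigma(X_t),\qquad
   V_t:=D_t\psi(Z_t)+c_\beta D_t^\gamma\ge0.
\]
By It\^o's formula, the drift of $V$ is
\begin{equation}\label{drift}
   \frac{\psi''(Z_t)\big(\sigma(X_t)-Z_t\Delta_t\big)^2}{2D_t}
   -c_\beta\beta\gamma\,\frac{\Delta_t^2}{D_t^{1+2\beta}}.
\end{equation}
We claim that this is nonpositive for $t<T\wedge\tau$. If $Z_t\notin[0,1]$, the
first term vanishes. If $Z_t\in[0,1]$, then $0\le X_t<Y_t\le1$. Hence
$\sigma(X_t)\in[1,2]$ and $Z_t\Delta_t\in[0,1]$, so the first term is at most
$3/D_t$. Moreover, by concavity of $z\mapsto z^\beta$,
\[
   \Delta_t=D_t^\beta\big((Z_t+1)^\beta-Z_t^\beta\big)\ge(2^\beta-1)D_t^\beta.
\]
So the term subtracted in \eqref{drift} is at least $3/D_t$, which proves the
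claim.

\medskip
\noindent{\bf Step 2/2:} We have $V_0=c_\beta d^\gamma$ because $X_0<0$. On
$\{T<\tau\}$, we have $V_T\ge1$. This is clear if $D_T\ge1$, since
$c_\beta\ge3$. If $D_T<1$, then $X_T=1-D_T$ gives
\[
   V_T\ge X_T-\tfrac12D_T+c_\beta D_T=1+(c_\beta-\tfrac32)D_T\ge1.
\]
For $0<\varepsilon<d$, let $\nu_\varepsilon$ be the first time that $D$ hits
$\varepsilon$. By Step~1, the process $V$ stopped at $T\wedge\nu_\varepsilon$ is
a nonnegative local supermartingale, and hence a supermartingale. Therefore,
\[
   \P(T\le t\wedge\nu_\varepsilon)
   \le\E[V_{t\wedge T\wedge\nu_\varepsilon}]\le c_\beta d^\gamma,\qquad t\ge0.
\]
Letting $t\to\infty$ and $\varepsilon\downarrow0$ gives
$\P(T<\tau)\le c_\beta d^\gamma$.
\end{proof}

Example~\ref{ex} and Theorem~\ref{thm:negative} together recover Larsen's
dichotomy: among the coefficients $1+|x|^\beta$ with $\beta>0$, strict
comparison holds exactly for $\beta\ge\frac12$.

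\appendix
\section{Conditions related to Larsen (2026)}\label{app}

\subsection{The hypothesis is equivalent to a derivative bound}

Let $\sigma:\R\to(0,\infty)$ be continuous and satisfy condition (i) of
Theorem~\ref{thm:positive}. We have seen that (ii) implies
$\sigma'(m)=O(|m|^{-1/2})$ almost everywhere near zero. Conversely, this bound
implies \eqref{quotient}. Take $K=2$, $u=M-\frac D2$, and $v=M+\frac D2$ there.
Since $|u|+D\ge\frac12(|M|+D)$, there is a constant $C'$ with
\[
   \Big(\frac{\Delta(M,D)}D\Big)^2\le\frac{C'}{|M|+D},
   \qquad |M|<1,\quad 0<D<1.
\]
In particular, $|\frac MD\Delta(M,D)|\le\sqrt{C'|M|}$. So there is
$R\in(0,1)$ such that $\Gamma(M,D)\ge\frac12\sigma(0)$ for $|M|<R$ and $0<D<R$.
Then (ii) holds with
\[
   Q(z):=\frac{C_Q}{1+|z|},\qquad C_Q:=\frac{4C'}{\sigma(0)^2}.
\]

\subsection{Coefficients with derivative in weak $L^2$}

The next result includes Theorem~\ref{thm:positive} as well as the case
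$\sigma\in W^{1,2}_{\mathrm{loc}}(I)$, and it does not ask the singularities to
be isolated. We write $|E|$ for the Lebesgue measure of a set $E$.

\begin{corollary}
Let Assumption~\ref{ass} hold, and let $\sigma$ be locally absolutely
continuous. If
\[
   \sup_{\lambda>0}\lambda^2\,\big|\{u\in J:|\sigma'(u)|>\lambda\}\big|<\infty
\]
for every compact interval $J\subset I$, then \eqref{strict} holds.
\end{corollary}

\begin{proof}
Fix $J$, choose $c>0$ with $c^2$ at least the supremum above, and put
$f:=|\sigma'|\mathbf 1_J$. For every measurable set $E$,
\begin{equation}\label{weak}
   \int_Ef\le\int_0^\infty\min\Big\{|E|,\frac{c^2}{\lambda^2}\Big\}\dd\lambda
   =2c\sqrt{|E|}.
\end{equation}
Define
\[
   g_\varepsilon(u):=\sup_{h\ge\varepsilon}\Big(\frac1h\int_u^{u+h}f\Big)^2.
\]
This function dominates the squared difference quotients in
Proposition~\ref{prop}, and $g_\varepsilon\le4c^2/\varepsilon$ by \eqref{weak}.
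It is continuous, because the averages with $h\ge\varepsilon$ are
equicontinuous in $u$.

Let $E_\lambda:=\{u\in\R:\sup_{h>0}\frac1h\int_u^{u+h}f>\lambda\}$. The
one-sided maximal inequality of Riesz (1932) states that
$\lambda|E_\lambda|\le\int_{E_\lambda}f$ for every nonnegative $f\in L^1(\R)$
and every $\lambda>0$. With \eqref{weak}, it gives
$|E_\lambda|\le4c^2/\lambda^2$, and so $|\{g_\varepsilon>s\}|\le4c^2/s$. We
finish with the interpolation between weak $L^1$ and $L^\infty$ that is used by
Bouchut and Crippa (2013):
\[
   \int_Jg_\varepsilon(u)\dd u
   \le4c^2|J|+\int_{4c^2}^{4c^2/\varepsilon}\frac{4c^2}s\dd s
   =4c^2\Big(|J|+\log\frac1\varepsilon\Big).
\]
Thus Proposition~\ref{prop} applies.
\end{proof}

\end{document}
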